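\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hs}{\widehat{\mathfrak{s}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
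\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Nontame actions on pseudo-Riemannian manifolds]{Nontame actions of semisimple groups on pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalsky proved that a simple Lie group with finite center, acting isometrically on a Lorentz manifold, has locally closed orbits unless it is locally isomorphic to $SL_2(\R)$. We solve the corresponding problem for all signatures and all semisimple groups $G$ with finite center. An isometric action with an orbit that is not locally closed exists in signature $(p,q)$ if and only if $\min(p,q)\geq v$ and $p+q\geq 2v+2$, where $v$ is the least codimension of a proper parabolic subgroup of $G$. We also reduce the analogous problem for nonproper actions of simple groups to one about subalgebras, and solve it in index two.
\end{abstract}

\maketitle

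\section{Introduction}

On a pseudo-Riemannian manifold of finite volume, the signature severely limits the simple groups that can act isometrically. By Zimmer's embedding theorem \cite{Zi2}, if a noncompact simple group $G$ acts nontrivially in signature $(p,q)$, then $\g$ has an orthogonal representation on $\R^{p,q}$ which contains the adjoint representation (see also \cite{Gr}, \cite{QB}). What takes the place of this theorem when the volume is infinite?

\subsection{Framework}

Every Lie group preserves metrics of all signatures on itself, so some recurrence has to be assumed. An action is \emph{tame} if all its orbits are locally closed. For a tame action, a dense orbit is open, and every ergodic quasi-invariant measure is carried by one orbit (\cite{Zi1} \S 2.1). The nontame actions are thus the ones with nontrivial dynamics transverse to the orbits. A nontame action is in particular nonproper.

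The problem, which goes back to Kowalsky \cite{Kow}, is to find the groups that can act nontamely, or nonproperly, preserving a given type of geometric structure on an arbitrary manifold. We treat it for pseudo-Riemannian metrics.

\subsection{The Lorentz case}

In index one, Kowalsky obtained both answers.

\begin{theorem}[Kowalsky \cite{Kow}] \label{kowalsky}
Let a simple Lie group $G$ with finite center act nontrivially by isometries of a Lorentz manifold.
\begin{enumerate}
\item If the action is nontame, then $\g\cong\fsl_2(\R)$.
\item If the action is nonproper, then $\g\cong\fo(1,n)$ or $\g \cong \fo(2,n)$ for some $n$.
\end{enumerate}
\end{theorem}

\subsection{The technique}

Kowalsky pulls the metric back to $\g$ by the orbit maps. She shows that, for a nonproper action, the nilradical of some parabolic subalgebra is sent to a totally isotropic subspace at some point. This argument works in every signature. However, much of the nilradical may lie in the stabilizer of the point. This happens for $O(1,n)$ acting on the light cone of $\R^{1,n}$. The difficulty is to control such stabilizers, which need not be reductive.

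We attach to a point the $1$-jets of the Killing fields together with all covariant derivatives of the curvature. These data are classical (\cite{Kos}, \cite{No}, \cite{Si}). Equivariant maps into spaces of jets are central to Gromov's theory \cite{Gr}, and Adams \cite{Ad1} used higher jets of Killing fields in Lorentz dynamics. As is customary in invariant theory, we then degenerate the data until their stabilizer becomes reductive. The limit need not come from a point of the manifold, but it retains enough of the structure equations to force large isotropic subspaces. The main work is to carry the conclusion back from the limit to the original point.

\subsection{Other works}

Nonproper Lorentz actions of general connected groups were studied by Adams \cite{Ad1}. For semisimple groups, the Lorentz orbits with noncompact stabilizer were described by Witte \cite{Wi} and by Arouche, Deffaf and Zeghib \cite{ADZ}, and the degenerate ones by Deffaf, Melnick and Zeghib \cite{DMZ}. Both \cite{Wi} and \cite{DMZ} complete a nilpotent element of a stabilizer to an $\fsl_2$-triple, a device that we also use.

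In higher index, the isotropy argument gives necessary conditions on the root system of $G$, such as bounds on the real rank; see \cite{Kow}, and \cite{BN} for conformal actions. Classifications in index two have been obtained for homogeneous spaces which are Hermite--Lorentz \cite{BZ} or of finite volume \cite{BGZ}. To our knowledge, the admissible signatures had not been determined for a general simple group.

\subsection{On the present results}

Three features may be pointed out.

$\bullet$ {\it A sharp answer:} For nontame actions the condition is necessary and sufficient, for each group and each signature.

$\bullet$ {\it No auxiliary hypotheses:} The metric is only smooth. It need not be complete, and orbits may be degenerate.

$\bullet$ {\it A uniform proof:} Classifications of Lie algebras enter only in the explicit lists for small index.

\subsection{Results}

Throughout, $G$ is a connected noncompact semisimple Lie group with finite center. Manifolds are connected, and signatures $(p,q)$ are written with $p\leq q$. We call $p$ the \emph{index}. Put
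$$ v=v(G)=\min\{\dim G/Q \ : \ Q \mbox{ a proper parabolic subgroup of } G\}. $$
This number is familiar from the study of actions on compact manifolds of low dimension \cite{St}. It equals $n-1$ for $SL_n(\R)$ and for $O(1,n)$, $2n-1$ for $SU(1,n)$, $4n-1$ for $Sp(1,n)$, and $57$ for the split form of $E_8$.

\begin{theorem} \label{main}
The following are equivalent:
\begin{enumerate}
\item $G$ has a nontame isometric action on a manifold of signature $(p,q)$.
\item $G$ has a nontransitive isometric action, with all orbits dense, on a manifold of signature $(p,q)$.
\item $p\geq v(G)$ and $p+q\geq 2v(G)+2$.
\end{enumerate}
\end{theorem}

Actions are not required to be faithful. For simple $G$, the case $p=1$ gives Theorem \ref{kowalsky} (1). Up to local isomorphism, the simple groups that first appear in index two are $SL_2(\C)$ and $SL_3(\R)$. Those that first appear in index three are $SL_4(\R)$, $O(2,3)$, $O(1,4)$ and $SU(1,2)$. The necessity of (3) comes from a statement about individual orbits.

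\begin{theorem} \label{orbits}
Let $G$ act isometrically on a manifold $M$ of index $p$, and let $x\in M$. Suppose that $p<v$, or that $p=v$ and $\dim Gx\leq 2v$. Then the orbit $Gx$ is locally closed, and the stabilizer of $x$ has finitely many components.
\end{theorem}

Nonproper actions can exist far below the index $v$. The next theorem says that, among the groups with a given simple Lie algebra, the least index of such an action is attained by a linear representation or by a reductive homogeneous space.

\begin{theorem} \label{nonproper}
Suppose that $G$ is simple and acts nontrivially, nonproperly and isometrically on a manifold of signature $(p,q)$. Then $\g$ embeds in $\fo(p,q)$, or there is a closed, noncompact, proper subgroup $L$ such that $G/L$ has a $G$-invariant metric of index at most $p$. One can take for $L$ a Levi subgroup of a parabolic subgroup if $p\geq v$, and a connected simple subgroup if $p<v$.
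\end{theorem}

What remains, for a given index, is a question on finite-dimensional representations. We work it out in index two, and obtain the analogue of Theorem \ref{kowalsky} (2).

\begin{theorem} \label{index.two}
Suppose that $G$ is simple and acts nontrivially, nonproperly and isometrically on a manifold of index two. Then $\g$ is isomorphic to one of
$$ \fo(1,n),\quad \fo(2,n),\quad \fo(3,n),\quad \fsu(1,n),\quad \fsu(2,n),\quad \fsl_3(\R),\quad \g_{2(2)}. $$
Every noncompact simple Lie algebra in this list occurs.
\end{theorem}

The first example below proves the implication (3) $\Rightarrow$ (2) of Theorem \ref{main}. The second shows that the center must be assumed finite. Both are induced actions; compare \cite{Ad2}.

\begin{example} \label{induced}
Let $Q$ be a parabolic subgroup of codimension $v$, with Levi subgroup $L$. Write $\g=\mathfrak{n}^-\oplus\fl\oplus\mathfrak{n}^+$, where $\mathfrak{n}^+$ is the nilradical of $\mathfrak{q}$. The Killing form has signature $(v,v)$ on $\mathfrak{n}^-\oplus\mathfrak{n}^+$, so $G/L$ has an invariant metric of this signature. The same $L$-invariant subspace defines a $G$-invariant connection on the principal bundle $G\to G/L$.

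Assume (3), and let $T$ be a flat torus of signature $(p-v,q-v)$. Since $\dim T\geq 2$, it has a nontransitive flow of translations with all orbits dense. Let $L$ act on $T$ through this flow and the surjection
$$L\to\R, \qquad l\mapsto\log|\det(\Ad l|_{\mathfrak{n}^+})|.$$
On $M=G\times_L T$, give the horizontal spaces of the connection the metric of $G/L$, give the fibers the metric of $T$, and declare the two orthogonal. This metric is $G$-invariant of signature $(p,q)$. Each $G$-orbit meets the fiber $T$ in an orbit of the flow, so it is dense and different from $M$.

In particular $SL_3(\R)$ acts with all orbits dense in signature $(2,4)$, although it does not locally embed in $O(2,4)$. Zimmer's theorem therefore does not extend verbatim to nontame actions.
\end{example}

\begin{example}
Let $\widetilde{G}$ be a simple group with an infinite cyclic central subgroup $\Gamma$, acting on $S^1$ by an irrational rotation. A left-invariant Riemannian metric on $\widetilde G$ gives an invariant Riemannian metric on $\widetilde{G}\times_\Gamma S^1$. All orbits are dense and of codimension one.
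\end{example}

\emph{Notation and Terminology}: The stabilizer of $x$ is $G(x)$, with Lie algebra $\g(x)$, and $\kappa$ is the Killing form of $\g$. We put $V=\R^{p,q}$, with $p$ negative directions, and $\hg=\g\oplus\fo(V)$. \emph{Isotropic} means totally isotropic, so an isotropic subspace of $V$ has dimension at most $p$.

An element of $\hg$ is \emph{hyperbolic} if it acts on $\g\oplus V$ diagonalizably over $\R$, and \emph{nilpotent} if it acts nilpotently. A hyperbolic $Z\in\g$ gives a decomposition $\g=\g^-(Z)\oplus\g^0(Z)\oplus\g^+(Z)$ according to the signs of the eigenvalues of $\ad Z$. The parabolic subalgebras are the $\g^0(Z)\oplus\g^+(Z)$. Hence
$$\dim\g^-(Z)=\dim\g^+(Z)\geq v \qquad \mbox{if } Z\neq 0.$$

\section{Background: algebraic subalgebras and $\fsl_2$-triples}

We use the following standard properties of Lie algebras of real linear algebraic groups. Such an algebra contains the hyperbolic, elliptic and nilpotent parts of its elements. Its unipotent radical consists of nilpotent elements, and acts trivially on the composition factors of every algebraic representation. Under a surjective algebraic homomorphism, hyperbolic elements lift to hyperbolic elements, and the unipotent radical maps onto the unipotent radical. If the unipotent radical is zero, the algebra is the direct sum of its center and its simple ideals, and the components of a hyperbolic element are hyperbolic.

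A \emph{triple} $(X,Z,Y)$ consists of nonzero elements with $[Z,X]=2X$, $[Z,Y]=-2Y$ and $[X,Y]=Z$. Its \emph{neutral element} $Z$ is hyperbolic.

\begin{fact}[Jacobson--Morozov; \cite{Bo} VIII \S 11] \label{jm}
In $\g$ or in $\hg$, let $X\neq 0$ be nilpotent.
\begin{enumerate}
\item If $[Z,X]=2X$ and $Z$ is in the image of $\ad X$, there is a triple $(X,Z,Y)$.
\item Such a $Z$ exists. If $\fa$ is an abelian subalgebra of hyperbolic elements with $[\fa,X]\subset\R X$, then $Z$ can be chosen to commute with $\fa$.
\end{enumerate}
\end{fact}

For the last assertion, replace $Z$ by its component of $\fa$-weight zero, which still satisfies the conditions in (1). We also need two elementary lemmas on finite-dimensional real modules.

\begin{lemma} \label{cocycle}
Let $(X,Z,Y)$ be a triple, and $U$ a module over its span with no nonzero invariant vector. If $a,b\in U$ satisfy $(Z-2)a=Xb$, there is a unique $\varphi\in U$ with $X\varphi=a$ and $Z\varphi=b$.
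\end{lemma}

\begin{proof}
The eigenvalues of $Z$ on $U/XU$ are negative, so $a=X\varphi_1$ for some $\varphi_1$. Then $b-Z\varphi_1\in\ker X$. Since $Z$ is invertible on $\ker X$, existence and uniqueness follow.
\end{proof}

\begin{lemma} \label{module}
Let $\fl$ be a noncompact simple Lie algebra acting nontrivially on $E$. There is a hyperbolic $Z\neq 0$ in $\fl$ with $\dim\fl^+(Z)<\dim E$.
\end{lemma}

\begin{proof}
Fix a Cartan involution $\theta$ and a corresponding restricted root decomposition of $\fl$. Let $\mu\neq 0$ be a restricted weight of $E$ of maximal norm, $w\neq0$ a vector of that weight, and $Z$ the element dual to $\mu$. Let $\beta$ be a root with $\langle\beta,\mu\rangle>0$, and let $0\neq B\in\fl_{-\beta}$. As $\mu+\beta$ is not a weight, $\theta B$ kills $w$. The bracket $[\theta B,B]$ is a nonzero multiple of the element dual to $\beta$, so it does not kill $w$. Hence $Bw\neq 0$. It follows that $B\mapsto Bw$ is injective on $\fl^-(Z)$. Its image lies in the sum of the weight spaces of weights other than $\mu$.
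\end{proof}

\section{Properties of the jet of an action} \label{section.jets}

\begin{defn}
A \emph{jet} is a sequence $j=(e,\Lambda,R^{(0)},R^{(1)},\ldots)$, where $e:\g\to V$ and $\Lambda:\g\to\fo(V)$ are linear and $R^{(m)}\in (V^*)^{\otimes m}\otimes\wedge^2V^*\otimes\fo(V)$. Writing $R=R^{(0)}$, we require, for all $A,B\in\g$ and $m\geq 0$,
\begin{align}
e([A,B]) &= \Lambda(A)e(B)-\Lambda(B)e(A), \label{J1}\\
\Lambda([A,B]) &= [\Lambda(A),\Lambda(B)]-R(e(A),e(B)), \label{J2}\\
\Lambda(A)\cdot R^{(m)} &= R^{(m+1)}(e(A),\ldots). \label{J3}
\end{align}
\end{defn}

The group $G\times O(V)$ acts linearly on each of these tensors, the first factor through $\Ad$. The set of jets is invariant, and closed under termwise limits.

Suppose that $G$ acts isometrically on $M$, of signature $(p,q)$. On the bundle of orthonormal frames, let $\vartheta$ be the soldering form, $\omega$ the Levi-Civita form, and $A^*$ the vector field induced by $A\in\g$. For a frame $f$ at $x$, put $e(A)=\vartheta_f(A^*)$ and $\Lambda(A)=\omega_f(A^*)$. Let $R^{(m)}$ be the $m$-th covariant derivative of the curvature, read in $f$. Call the resulting sequence $j(f)$.

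\begin{fact} \label{gauss}
The sequence $j(f)$ is a jet with $\ker e=\g(x)$. It depends continuously on $f$, and $j(gfo^{-1})=(g,o)\cdot j(f)$ for $(g,o)\in G\times O(V)$.
\end{fact}

\begin{proof}
Since $[A^*,B^*]=-[A,B]^*$, every $G$-invariant $1$-form $\psi$ satisfies $d\psi(A^*,B^*)=-\psi([A,B]^*)$. Thus (\ref{J1}) and (\ref{J2}) are the two structure equations evaluated on $(A^*,B^*)$. Equation (\ref{J3}) says that the function $R^{(m)}$ on the frame bundle is constant along $A^*$. The other assertions follow from the definitions.
\end{proof}

To any jet $j$ we attach four Lie algebras:
\begin{itemize}
\item $\hs$, the annihilator of $j$ in $\hg$;
\item $\s$, the projection of $\hs$ to $\g$;
\item $\fu$, the unipotent radical of $\s$;
\item $\h=\ker e$.
\end{itemize}
Finitely many of the tensors suffice to define $\hs$, so $\hs$ and $\s$ are algebraic. An element $(A,\alpha)\in\hs$ satisfies
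\begin{equation} \label{stab}
\alpha\, e(B)=e([A,B]),\qquad [\alpha,\Lambda(B)]=\Lambda([A,B]) \qquad (B \in \g).
\end{equation}
We will see in Section \ref{section.tame} that an orbit can return near $x$ only in the directions of $\s$. The aim is therefore to compare $\s$ with $\h$.

\begin{lemma} \label{props}
Every jet has the following properties.
\begin{enumerate}
\item If $A\in\h$, then $(A,\Lambda(A))\in\hs$. The space $\h$ is an ideal of $\s$, and $\Lambda|_\h$ is a representation.
\item Let $(A,\alpha)\in\hs$ and $c=\alpha-\Lambda(A)$. For all $B\in\g$,
$$ c\,e(B)=-\Lambda(B)e(A),\qquad [c,\Lambda(B)]=-R(e(A),e(B)). $$
If $A\in\h$, then $(0,c)\in\hs$, and $c$ kills $e(\g)$ and commutes with $\Lambda(\g)$.
\item If $Z\in\s$ is hyperbolic, then $e(\g^+(Z))$ is isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is read from (\ref{J1})--(\ref{stab}). For (2), subtract (\ref{J1}) and (\ref{J2}) from (\ref{stab}). For (3), the form $\langle e(\cdot),e(\cdot)\rangle$ is $\ad Z$-invariant by (\ref{stab}), so it pairs only eigenspaces with opposite eigenvalues.
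\end{proof}

Call $j$ \emph{reductive} if $\fu=0$. A reductive jet is of \emph{type I} if some nonzero hyperbolic element of $\s$ commutes with $\h$, and of \emph{type II} otherwise.

\begin{lemma} \label{reductive}
Let $j$ be reductive.
\begin{enumerate}
\item In type I, $e(\g)$ contains a $\Lambda(\h)$-invariant isotropic subspace of dimension at least $v$, so $p\geq v$. Moreover $\rk e\geq 2v$, with equality only if $\s=\h$.
\item In type II, the sum $\s^{nc}$ of the noncompact simple ideals of $\s$ lies in $\h$, and contains all hyperbolic elements of $\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\in\s$ be nonzero and hyperbolic, with $\h\subset\g^0(Z)$. Then $e$ is injective on $\g^-(Z)\oplus\g^+(Z)$, and $e(\g^+(Z))$ is the required subspace. If $\rk e=2v$, then $\h=\g^0(Z)$. This subalgebra is its own normalizer, so $\s=\h$.

(2) The center of $\s$ has no nonzero hyperbolic element. A simple ideal of $\s$ that is not contained in $\h$ commutes with $\h$, so it must be compact.
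\end{proof}

\section{Contraction to a reductive jet} \label{section.contraction}

Let $j$ be a jet, and consider a triple in $\hg$,
$$\widehat X=(X,\xi),\qquad \widehat Z=(Z,\zeta),\qquad \widehat Y=(Y,\eta), \qquad \mbox{with } \widehat X\in\hs.$$
We refer to eigenvalues of $\widehat Z$ as \emph{degrees}. Each tensor of $j$ is killed by $\widehat X$, so its components have nonnegative integral degrees and are also killed by $\widehat X$. Write
$$ j=\sum_{k\geq0}j_k,\qquad e=\sum_{k\geq0}e_k,\qquad \Lambda=\sum_{k\geq0}\Lambda_k. $$
Then $j_0=\lim_{t\to+\infty}\exp(-t\widehat Z)\cdot j$ is again a jet, the \emph{contraction} of $j$ along the triple. Its algebras are denoted $\hs_0$, $\s_0$ and $\h_0$.

If $[Z,B]=mB$, then $e_k(B)$ and $\Lambda_k(B)$ are the components of $e(B)$ and $\Lambda(B)$ of degree $k+m$. In particular, such a $B$ lies in $\h_0$ if it lies in $\h$. If $m=0$, then
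\begin{equation} \label{limit}
\Lambda_0(B)=\lim_{t\to+\infty}\exp(-t\zeta)\,\Lambda(B)\exp(t\zeta).
\end{equation}

\begin{lemma} \label{contraction}
\
\begin{enumerate}
\item $\rk e_0\leq\rk e$.
\item $\hs_0$ contains the triple, and every element of $\hs$ that commutes with $\widehat Z$.
\item If $0\neq X\in\fu$, then $\dim\hs_0>\dim\hs$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank cannot increase in a limit. A tensor killed by $\widehat X$ and $\widehat Z$ is killed by $\widehat Y$. The component of lowest degree of any element of $\hs$ kills $j_0$. This proves (1) and (2).

These lowest components span the graded space associated with $\hs$, a subspace of $\hs_0$ of dimension $\dim\hs$. If it contained $\widehat Y$, then $\s$ would contain an element $Y'$ such that $Y'-Y$ has only components of degree greater than $-2$. We would get
$$\kappa(X,Y')=\kappa(X,Y)=\tfrac12\kappa(Z,Z)>0.$$
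But $\kappa(\fu,\s)=0$, because $\fu$ acts trivially on the composition factors of the $\s$-module $\g$. This proves (3).
\end{proof}

\begin{corollary} \label{to.reductive}
Let $\fa\subset\hs$ be an abelian subalgebra of hyperbolic elements. A finite sequence of contractions, whose neutral elements commute with $\fa$, takes $j$ to a reductive jet.
\end{corollary}

\begin{proof}
Suppose $\fu\neq0$. The unipotent radical of $\hs$ maps onto $\fu$ and is spanned by $\fa$-weight vectors. Choose one with nonzero image, and complete it to a triple by Fact \ref{jm} (2). The contraction has $\fa\subset\hs_0$ and $\dim\hs_0>\dim\hs$. This step can be repeated at most $\dim\hg$ times.
\end{proof}

\section{The centralizer of the isotropy}

The next proposition is where the bound on the index does most of its work. Roughly, a symmetry that commutes with $G$ cannot stretch the directions which the isotropy of $G$ stretches.

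\begin{proposition} \label{disjoint}
Suppose $p\leq v$, and let $j$ be a jet. Let $(A,\alpha)$ and $(Z,\zeta)$ be commuting hyperbolic elements of $\hs$, with $A,Z\in\h$ and $\zeta=\Lambda(Z)$. Then $c=\alpha-\Lambda(A)$ satisfies $c\,\zeta=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{props} (2), $c$ commutes with $\zeta$. We first show that $c$ is nilpotent on $\zeta V$.

Consider a contraction whose neutral element commutes with $(A,\alpha)$ and $(Z,\zeta)$. It preserves all the hypotheses. By (\ref{limit}), it replaces $c$ by a limit of conjugates of $c$ under elements commuting with $\zeta$. Hence it does not change the characteristic polynomial of $c$ on $\zeta V$. By Corollary \ref{to.reductive}, we may assume for this first step that $j$ is reductive.

In type I, let $I\subset e(\g)$ be the subspace given by Lemma \ref{reductive} (1). As $p\leq v$, it has dimension $p$, and $I^\perp/I$ is definite. The skew operator $\zeta$ preserves $I$ and is hyperbolic, so $\zeta I^\perp\subset I$. Also $cI=0$, whence $cV\subset I^\perp$. Thus $c^2\zeta=c\,\zeta\,c=0$.

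In type II, $A$ and $Z$ lie in the semisimple algebra $\s^{nc}\subset\h$, on which $\Lambda$ is a representation. So $\Lambda(A)$ is hyperbolic. It commutes with $\alpha$, and therefore $c$ is hyperbolic. Let $E$ be the sum of the eigenspaces of $c$ with positive eigenvalues. It is an isotropic $\h$-module, dual to the sum of those with negative eigenvalues.

Suppose $c\,\zeta\neq0$. Then $\zeta$ is nonzero on $E$, so some simple ideal $\fl$ of $\s^{nc}$ acts nontrivially on $E$. Lemma \ref{module} gives a hyperbolic $Z'\neq0$ in $\fl$ with $\dim\fl^+(Z')<\dim E$. Since $\fl$ is a direct factor of $\s$, we have $\h\cap\g^+(Z')=\fl^+(Z')$. The isotropic subspace $e(\g^+(Z'))$ lies in $\ker c$, which is orthogonal to $E$ and meets it trivially. Thus $E\oplus e(\g^+(Z'))$ is isotropic, of dimension
$$ \dim E+\dim\g^+(Z')-\dim\fl^+(Z')>v. $$
This contradicts $p\leq v$, and completes the first step.

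Return to the original jet, and let $\nu$ be the nilpotent part of $c$. It commutes with $\zeta$, it agrees with $c$ on $\zeta V$, and $(0,\nu)\in\hs$. We may assume $\nu\neq0$. Complete $(0,\nu)$ to a triple whose neutral element commutes with $(Z,\zeta)$. This element has the form $(0,\nu')$. The contraction $j_0$ has $Z\in\h_0$, $\Lambda_0(Z)=\zeta$ and $(0,\nu')\in\hs_0$. Apply the first step to $j_0$, with $(0,\nu')$ in place of $(A,\alpha)$. The hyperbolic operator $\nu'$ is nilpotent on $\zeta V$, so it vanishes there. Then so does $\nu=\frac12[\nu',\nu]$.
\end{proof}

\begin{remark}
The bound $p\leq v$ is optimal. Take the jet at the origin for $SL_n(\R)$ acting on $\R^n\oplus(\R^n)^*$, where $p=v+1$. The conclusion fails for $A=0$ and $\alpha=\mathrm{Id}\oplus(-\mathrm{Id})$.
\end{remark}

\section{Hyperbolic and nilpotent elements in small index}

Call a jet \emph{small} if $p<v$, or if $p=v$ and $\rk e\leq 2v$. This section is devoted to the following proposition.

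\begin{proposition} \label{key}
If $j$ is small, then $\h$ contains $\fu$ and all hyperbolic elements of $\s$.
\end{proposition}

{\it Reduction of the proof.} If $\fu=0$, this is Lemma \ref{reductive}. Suppose $\fu\neq0$, and argue by descending induction on $\dim\hs$. Consider the contraction $j_0$ along any triple with $0\neq X\in\fu$. By Lemma \ref{contraction} it is small and has a larger annihilator. We may therefore assume, for every such contraction, that
\begin{equation} \label{IH}
\mbox{all hyperbolic elements of $\s_0$ belong to $\h_0$.}
\end{equation}

\subsection{The unipotent radical} \label{sub.unipotent}

Let $0\neq X\in\fu$. We will show that $e(X)=0$. Lift $X$ to a nilpotent $(X,\xi)\in\hs$, complete it to a triple, and use the notation of Section \ref{section.contraction}. Let $\fl\cong\fsl_2(\R)$ be the span of $X,Z,Y$. The triple spans the graph of a representation $\tau:\fl\to\fo(V)$, with $\tau(X)=\xi$ and $\tau(Z)=\zeta$.

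By (\ref{IH}), $Z\in\h_0$. Since $\h_0$ is an ideal of $\s_0\supset\fl$, we get $e_0(\fl)=0$. Hence $\pi=\Lambda_0|_\fl$ is a second representation of $\fl$ on $V$. By (\ref{stab}),
\begin{equation} \label{tau.pi}
[\tau(B),\pi(B')]=\pi([B,B'])\qquad (B,B'\in\fl).
\end{equation}
Write $V=V'\oplus V''$, where $V'=\pi(\fl)V$ and $V''$ is the space of $\pi$-invariant vectors.

\begin{fact} \label{gamma}
The difference $\gamma=\tau-\pi$ satisfies $\gamma(\fl)V'=0$ and $\gamma(\fl)V\subset V''$.
\end{fact}

\begin{proof}
By (\ref{tau.pi}), $\gamma$ is a representation commuting with $\pi$. Apply Proposition \ref{disjoint} to $j_0$ and the elements $(Z,\tau(Z))$ and $(Z,\pi(Z))$. It gives $\gamma(Z)\pi(Z)=0$. Now $V$ is a sum of tensor products of an irreducible $\pi$-module and an irreducible $\gamma$-module. In each of them, one of the two factors must be trivial.
\end{proof}

Suppose that $e(X)\neq0$. Let $d\geq1$ be the least integer with $w=e_d(X)\neq0$.

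\begin{fact} \label{normal.form}
After moving $j$ by an element of $O(V)$, we may assume that
$$\Lambda_k(X)=\Lambda_k(Z)=0 \qquad \mbox{for } 1\leq k\leq d.$$
The new jet is still killed by $(X,\xi)$, and $j_0$, $d$ and $w$ are unchanged.
\end{fact}

\begin{proof}
Suppose that the vanishing holds in positive degrees less than $k$, where $1 \leq k\leq d$. Put $a=\Lambda_k(X)$ and $b=\Lambda_k(Z)$. Take the part of degree $k$ of the identity (\ref{J2}), and evaluate it on $(X,B)$ with $B\in\fl$. The curvature term does not contribute, because $e_i(X)=0$ for $i<d$ and $e_0(B)=0$. For $B=Z$ and $B=Y$ we obtain
$$ [\pi(Z),a]-2a=[\pi(X),b],\qquad b=[\pi(X),\Lambda_k(Y)]+[a,\pi(Y)]. $$
Both $a$ and $b$ therefore lie in $U=[\pi(\fl),\fo(V)]$, which is a module under $\ad\circ\,\pi$ with no nonzero invariant vector. By Lemma \ref{cocycle} there is $\varphi\in U$ with
$$ [\pi(X),\varphi]=a,\qquad [\pi(Z),\varphi]=b. $$
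The tensor $\Lambda_k$ has degree $k$ and is killed by $(X,\xi)$, so
$$ [\zeta,a]=(k+2)a,\qquad [\zeta,b]=kb,\qquad [\xi,a]=0,\qquad [\xi,b]=-2a. $$
With (\ref{tau.pi}), these relations show that $[\zeta,\varphi]-k\varphi$ and $[\xi,\varphi]$ lie in $U$ and commute with $\pi(X)$ and $\pi(Z)$. By uniqueness in Lemma \ref{cocycle}, both vanish.

Replace $j$ by $(1,\exp\varphi)\cdot j$. It is killed by $(X,\xi)$ because $[\xi,\varphi]=0$. Since $\varphi$ raises degrees by $k$, the components $j_i$ with $i<k$ are unchanged, and so is the lowest component of $e(X)$. Finally, $\Lambda_k(B)$ becomes $\Lambda_k(B)+[\varphi,\pi(B)]$, which is zero for $B=X$ and $B=Z$.
\end{proof}

Now the part of degree $d$ of (\ref{J1}), evaluated on $(Z,X)$, reads
$$ 2w=\pi(Z)w-\pi(X)e_d(Z). $$
In particular $w\in V'$. Since $(X,\xi)$ kills $e_d$, we also have $\tau(X)e_d(Z)=-2w$. Combining the two equations with Fact \ref{gamma} gives
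$$ \pi(Z)w=-\gamma(X)e_d(Z)\in V''. $$
But $\pi$ and $\tau$ agree on $V'$, so $\pi(Z)w=\zeta w=(d+2)w$ is a nonzero vector of $V'$. This contradiction proves that $\fu\subset\h$.

\subsection{End of the proof of Proposition \ref{key}}

Nilpotent elements of $\h$ lie in triples of a special kind.

\begin{fact} \label{lift}
For any jet, let $(X,Z,Y)$ be a triple in $\g$ with $X\in\h$. Then $(X,\Lambda(X))\in\hs$ belongs to a triple in $\hg$ with neutral element $(Z,\Lambda(Z))$.
\end{fact}

\begin{proof}
As $e(X)=0$, equation (\ref{J2}) gives $[\Lambda(Z),\Lambda(X)]=2\Lambda(X)$ and $[\Lambda(X),\Lambda(Y)]=\Lambda(Z)$. Apply Fact \ref{jm} (1).
\end{proof}

Let $A\in\s$ be hyperbolic, with hyperbolic lift $(A,\alpha)\in\hs$. Choose an eigenvector $X$ of $\ad A$ in $\fu$, and a triple $(X,Z,Y)$ in $\g$ with $[A,Z]=0$. By \S\ref{sub.unipotent}, $X\in\h$. Contract $j$ along the triple of Fact \ref{lift}, so that now $\zeta=\Lambda(Z)=\Lambda_0(Z)$.

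By (\ref{stab}), $[\alpha,\zeta]=0$. Hence $(A,\alpha)$ and $(Z,\zeta)$ are commuting hyperbolic elements of $\hs_0$, and (\ref{IH}) gives $e_0(A)=e_0(Z)=0$. Decompose
$$c=\alpha-\Lambda(A)=\sum_{k\geq0}c_k, \qquad [\zeta,c_k]=kc_k.$$
Then $c_0=\alpha-\Lambda_0(A)$, and Proposition \ref{disjoint}, applied to $j_0$, gives $c_0\zeta=0$.

Suppose $e(A)\neq0$, and let $d\geq1$ be least with $e_d(A)\neq0$. Lemma \ref{props} (2), with $B=Z$, says that
$$ [c,\zeta]=-R(e(A),e(Z)),\qquad c\,e(Z)=-\zeta\,e(A). $$
The right side of the first equation has only components of degree greater than $d$. So $c_k=0$ for $1\leq k\leq d$. The part of degree $d$ of the second equation is then
$$ c_0\,e_d(Z)=-d\,e_d(A). $$
The left side is zero, because $e_d(Z)\in\zeta V$. This is a contradiction, so $A\in\h$. \qed

\section{Locally closed orbits: Proof of Theorems \ref{orbits} and \ref{main}} \label{section.tame}

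\begin{proof}[Proof of Theorem \ref{orbits}]
Let $f$ be a frame at $x$. The jet $j=j(f)$ is small, since $\rk e=\dim Gx$. Choose a finite truncation $\bar\jmath$ of $j$ whose annihilator is $\hs$. Let $\widehat S$ be the stabilizer of $\bar\jmath$ in $G\times O(V)$, and $S$ its projection to $G$.

The group $G\times O(V)$ is a finite cover of an open subgroup of finite index in the real algebraic group $\mathrm{Aut}(\g)\times O(V)$. Therefore $\widehat S$ has finitely many components. Moreover the orbit of $\bar\jmath$ is locally closed, and the natural map from $(G\times O(V))/\widehat S$ onto it is a homeomorphism (\cite{Zi1} \S\S 2.1, 3.1). The group $S$ has finitely many components and its Lie algebra $\s$ is algebraic, so $S$ is closed. By Fact \ref{gauss}, it contains $G(x)$.

Let $H$ be the identity component of $G(x)$. The Levi and Cartan decompositions give
$$S^0=K\exp(\mathfrak{p})\exp(\fu),$$
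where $\mathfrak{p}\subset\s$ consists of hyperbolic elements. Here $K$ is compact, because $G$ has finite center. By Proposition \ref{key}, the last two factors lie in $H$. Thus $S/H$ is compact, and its closed discrete subset $G(x)/H$ is finite.

Suppose now that $g_kx\to x$. There are $o_k\in O(V)$ with $g_kfo_k^{-1}\to f$, and then $(g_k,o_k)\cdot\bar\jmath\to\bar\jmath$. It follows that $g_k=\varepsilon_ks_k$, with $\varepsilon_k\to1$ and $s_k\in S$. The cosets $g_kG(x)$ therefore stay in a compact subset of $G/G(x)$. Their only possible accumulation point is the base point, so they converge to it. Hence $G/G(x)\to Gx$ is a homeomorphism. The orbit is then locally compact, and so locally closed in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Example \ref{induced} shows that (3) implies (2). A dense locally closed orbit is open, and then no other orbit is dense. So (2) implies (1).

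Suppose that (3) fails. If $p<v$, all orbits are locally closed by Theorem \ref{orbits}. Otherwise $p=v$ and $p+q\leq 2v+1$. An orbit is then open, or else it has dimension at most $2v$ and Theorem \ref{orbits} applies again.
\end{proof}

\section{Nonproper actions: Proof of Theorem \ref{nonproper}}

If $p\geq v$, take the space $G/L$ of Example \ref{induced}. Assume from now on that $p<v$. The first step is the argument of \cite{Kow}, which we recall.

\begin{fact}
Some stabilizer $\g(y)$ contains a nonzero nilpotent element.
\end{fact}

\begin{proof}
By nonproperness and the $KAK$ decomposition, there are $H_k\to\infty$ in a maximal split abelian subalgebra, and points $x_k\to x$ with $y_k=\exp(H_k)x_k\to y$. We may assume that $H_k/|H_k|$ converges to some $H_\infty$. Let $b_z$ be the pullback to $\g$ of the metric at $z$. If $B$ and $B'$ are root vectors for roots $\beta$ and $\beta'$ that are positive on $H_\infty$, then
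$$ b_{y_k}(B,B')=\exp\bigl(-(\beta+\beta')(H_k)\bigr)\,b_{x_k}(B,B')\longrightarrow0. $$
So the image of $\g^+(H_\infty)$ in $T_yM$ is isotropic. Since $\dim\g^+(H_\infty)\geq v>p$, this space meets $\g(y)$ nontrivially.
\end{proof}

Take the jet of a frame at $y$, and a triple $(X,Z,Y)$ in $\g$ with $X\in\h$. The action is locally faithful, and a Killing field is determined by its $1$-jet at a point. Hence $\Lambda(X)\neq0$, and so $\zeta=\Lambda(Z)\neq0$. Contract along the triple of Fact \ref{lift}. The ideal $\h_0$ of $\s_0$ contains $X$, so it contains $Z$. Also $\Lambda_0(Z)=\zeta$.

Apply Corollary \ref{to.reductive} to $j_0$ with $\fa=\R(Z,\zeta)$. We reach a reductive jet, for which we use the plain notation, with $Z\in\h$ and $\Lambda(Z)\neq0$. It is of type II, because $p<v$. By Lemma \ref{reductive} (2), $\Lambda$ is nonzero on some noncompact simple ideal $\fl$ of $\s$ contained in $\h$. If $\fl=\g$, then $\Lambda$ embeds $\g$ in $\fo(p,q)$.

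Otherwise let $L$ be the connected subgroup with Lie algebra $\fl$. It is closed, since $\fl$ is algebraic. Write $\h=\fl\oplus\h'$, where $\h'$ commutes with $\fl$. As $\fl$-modules,
$$ \fl^\perp\cong\g/\fl\cong e(\g)\oplus\h', $$
where $\fl^\perp$ is taken with respect to $\kappa$. The scalar product of $V$ and a Euclidean product on $\h'$ give an $\fl$-invariant form $b$ on $\fl^\perp$. It may be degenerate, but it is positive definite on a subspace of codimension at most $p$. As $\kappa$ is nondegenerate on $\fl^\perp$, the form $b+\varepsilon\kappa$ is nondegenerate for small $\varepsilon>0$, with at most $p$ negative directions. It defines the required metric on $G/L$. \qed

\section{Index two: Proof of Theorem \ref{index.two}}

\subsection{Orthogonal modules}

We use two published results. The only irreducible subalgebra of $\fo(1,k)$, $k\geq2$, is $\fo(1,k)$ itself \cite{DO}. An irreducible simple subalgebra of $\fo(2,k)$ is conjugate to $\fo(2,k)$, to $\fsu(1,k/2)$, or to the irreducible $\fsl_2(\R)$ in $\fo(2,3)$ (\cite{DL} Theorem 1).

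\begin{lemma} \label{list}
Let $\fl$ be noncompact and simple. Let $U\neq0$ be an $\fl$-module with no nonzero invariant vector, carrying a nondegenerate invariant scalar product with at most two negative directions. Then $(\fl,U)$ is one of the following:
\begin{enumerate}
\item $\fo(1,k)$ acting on one or two copies of $\R^{1,k}$;
\item $\fo(2,k)$ acting on $\R^{2,k}$, with $k\geq3$;
\item $\fsu(1,k)$ acting on $\C^{1,k}$;
\item $\fsl_2(\R)$ acting irreducibly on $\R^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $U$ is an orthogonal sum of irreducible nondegenerate submodules and of submodules $E\oplus E^*$ with $E$ irreducible and isotropic. Every summand is indefinite, since $\fl$ is noncompact. A summand $E\oplus E^*$ has $\dim E\geq2$ negative directions. If one occurs, it is all of $U$ and $\dim E=2$, which is case (3) with $k=1$. Otherwise $U$ is irreducible or is a sum of two irreducible Lorentz modules, and the quoted results apply.
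\end{proof}

\subsection{Identifying $\g$}

If $v\leq2$, then $\g$ is $\fo(1,2)$, $\fo(1,3)$ or $\fsl_3(\R)$. If $\g$ embeds in $\fo(2,q)$, it is in our list by Lemma \ref{list}. In the remaining case, Theorem \ref{nonproper} provides a noncompact simple subalgebra $\fl\neq\g$ and a decomposition
$$ \g=\fl\oplus\fz\oplus U. $$
Here $\fz$ is the centralizer of $\fl$, and $U=[\fl,\fl^\perp]$ is one of the modules of Lemma \ref{list}.

The kernel of the action of $\fz$ on $U$ is an ideal of $\g$, so it is zero. Moreover $\fz$ acts by endomorphisms that commute with $\fl$ and are skew for the nondegenerate form $\kappa|_U$. Hence $\dim\fz\leq1$, except when $U=\C^{1,1}$, where $\dim\fz\leq3$.

If $\fl$ is $\fsl_2(\R)$, $\fo(1,3)$ or $\fsu(1,2)$, these bounds give $\dim\g\leq15$. Then $\g$ is $\fo(1,3)$ or a noncompact real form of type $A_1$, $A_2$, $B_2$, $G_2$ or $A_3$. All of these are in our list.

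In the other cases, the complexification of $(\fl,U)$ is $\fo(N,\C)$ acting on one or two copies of $\C^N$ with $N\geq5$, or $\fsl_N(\C)$ acting on $\C^N\oplus(\C^N)^*$ with $N\geq4$. There is then no nonzero equivariant map $U\otimes U\to U$. So $[U,U]\subset\fl\oplus\fz$, and $(\g,\fl\oplus\fz)$ is a symmetric pair with isotropy module $U$. In Berger's classification of semisimple symmetric pairs \cite{Be}, these isotropy modules belong to the real space forms, the Grassmannians of nondegenerate real $2$-planes, and the complex space forms. Explicitly:
\begin{itemize}
\item if $U=\R^{a,k}$ with $a\leq2$, then $\g$ is $\fo(a+1,k)$ or $\fo(a,k+1)$;
\item if $U=\R^{1,k}\oplus\R^{1,k}$, then $\g$ is $\fo(3,k)$, $\fo(2,k+1)$ or $\fo(1,k+2)$;
\item if $U=\C^{1,k}$, then $\g$ is $\fsu(2,k)$ or $\fsu(1,k+1)$.
\end{itemize}
Again $\g$ is in our list.

\subsection{Realization}

The groups $O(1,n)$, $O(2,n)$ and $SU(1,n)$ act linearly in index at most two. The spaces $O(3,n)/O(2,n)$, $SU(2,n)/U(1,n)$ and $SL_3(\R)/GL_2(\R)$ have invariant metrics of index at most two. The group $G_{2(2)}\subset O(3,4)$ acts on the $6$-dimensional space $O(3,4)/O(2,4)$. Its stabilizers have dimension at least $8$, while its compact subgroups have dimension at most $6$. Each of these actions has a noncompact stabilizer, so it is nonproper. After a product with a flat factor if necessary, the index is exactly two. \qed

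\end{document}
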